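\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\pp}[2]{\frac{\partial{#1}}{\partial{#2}}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bR}{\mathbf{R}}
\numberwithin{equation}{section}

\title[Sectional flag curvature]{A direct proof of the Huang--Shen theorem on sectional flag curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove, by one divisibility argument along a geodesic, that a Finsler metric of sectional
flag curvature has isotropic flag curvature wherever its norm is not Euclidean.
\end{abstract}

\maketitle

\section{Introduction}

The flag curvature $K(y,P)$ of a Finsler manifold has two arguments: a tangent plane
$P\subset T_xM$, the section, and a nonzero vector $y\in P$, the flagpole. For a Riemannian
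metric the flagpole plays no role, and $K$ is the sectional curvature of $P$.

Any Finsler metric for which $K(y,P)$ is independent of $y\in P$ is said to be of
\emph{sectional flag curvature}. The flag curvature is \emph{isotropic} at $x$ if it takes a
single value on all flags at $x$. Metrics that are isotropic at every point form a second
obvious class of examples, which leads to the question:

\emph{Can the flagpole drop out of $K$ for any other reason?}

Chen and Zhao \cite{CZ} showed that for Randers metrics it cannot. Wu \cite{Wu} treated
Landsberg metrics of nonzero curvature and closed manifolds of negative curvature. The general
answer is due to Huang and Shen \cite{HS}.

\begin{theorem}[Huang--Shen]\label{thm:main}
Suppose that $(M,F)$ has sectional flag curvature, and let $x\in M$. If the Minkowski norm
$F|_x$ is not Euclidean, then the flag curvature is isotropic at $x$.
\end{theorem}

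The proof in \cite{HS}, the only earlier one we know, is a reduction to Randers metrics. It uses
the irreducibility of the angular metric to show that the norm is $\bC$-reducible at
non-isotropic points, and then invokes the Matsumoto--H\=oj\=o classification \cite{MH} of such
norms. The Randers case is proved as a separate theorem, and the cases are assembled by measure
arguments in $T_xM$ and in $M$.

The purpose of this note is to remove that reduction. We keep the basic equation of \cite{HS}
and the idea of dividing by the angular metric, but we consider the \emph{highest power} of the
angular metric that divides the Cartan form along a short geodesic arc. If $K(y,P)$ varies with
$P$, no highest power can exist, so the Cartan tensor itself vanishes at $y$. The theorem follows
in a few lines. Neither the classification theorem, nor the Randers case, nor Schur's lemma, nor
any measure argument is needed. We also derive the one curvature identity that we use, so the
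proof rests only on the basic definitions.

Section \ref{sec:pre} contains the notation and this identity. Section \ref{sec:lem} gives the
divisibility argument, and section \ref{sec:prf} completes the proof of theorem \ref{thm:main}.

\section{Preliminaries}\label{sec:pre}

Our conventions are those of \cite{CS}. Let $(M,F)$ be a Finsler manifold of dimension $n\ge2$,
and put $L=F^2/2$. The fundamental tensor $g_y$ and the Cartan tensor $\bC_y$ have components
$g_{ij}=L_{y^iy^j}$ and $C_{ijk}=\frac12L_{y^iy^jy^k}$. Homogeneity gives
$\bC_y(y,\cdot,\cdot)=0$. The norm $F|_x$ is Euclidean exactly when $\bC_y=0$ for all nonzero
$y\in T_xM$. The spray is the vector field
\[
 S=y^i\pp{}{x^i}-2G^i\pp{}{y^i},\qquad\text{where}\quad 2g_{li}G^i=y^kL_{x^ky^l}-L_{x^l}.
\]
Its integral curves are the lifts $(\gamma,\dot\gamma)$ of geodesics. We write $G$ for the
column $(G^i)$.

In a chart, fix a constant vector $v\in\mathbb{R}^n$ and put $X=v^i\pp{}{x^i}$ and
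$V=v^i\pp{}{y^i}$. These two fields commute, and
\begin{equation}\label{eq:comm}
 VS=SV+X-2(VG^i)\pp{}{y^i},\qquad XS=SX-2(XG^i)\pp{}{y^i}.
\end{equation}
In this notation the definition of the Riemann curvature reads
\begin{equation}\label{eq:R}
 \bR_yv=2XG-SVG-(VG^j)G_{y^j}.
\end{equation}
We shall use four functions of $(x,y)$, each a polynomial in $v$:
\[
 q=g_y(v,v),\quad C=\bC_y(v,v,v),\quad r=g_y(\bR_yv,v),\quad h=F^2q-g_y(y,v)^2.
\]
Thus $h$ is $F^2$ times the angular metric, and the flag with pole $y$ and section
$\operatorname{span}\{y,v\}$ has curvature $K(y,v)=r/h$. From $VL=g_y(y,v)$, $V^2L=q$ and
$Vq=2C$ we get
\begin{equation}\label{eq:Vh}
 Vh=2F^2C.
\end{equation}
The definition of $G$ says that $SVL=XL$. Applying $V$ and using \eqref{eq:comm} gives
\begin{equation}\label{eq:Sq}
 Sq=2g_y(VG,v).
\end{equation}

Next we choose coordinates of Fermi type along a unit speed geodesic $\gamma$. A field $E$ along
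$\gamma$ is parallel if $\dot E^i+G^i_{y^j}(\gamma,\dot\gamma)E^j=0$, a condition independent of
the chart. Take parallel fields $E_1=\dot\gamma,E_2,\dots,E_n$ that are
$g_{\dot\gamma}$-orthonormal at $t=0$. The map
$(x^1,\dots,x^n)\mapsto\gamma(x^1)+\sum_{a\ge2}x^aE_a(x^1)$, formed in any chart, defines new
coordinates near $\gamma(0)$ in which $E_i$ is the standard basis vector $e_i$. In this
\emph{adapted chart},
\begin{equation}\label{eq:chart}
 y=e_1,\qquad G_{y^j}=0,\qquad g_{ij}=\delta_{ij}\qquad\text{along }(\gamma,\dot\gamma).
\end{equation}
The second equality holds because the $e_j$ are parallel, and the third then follows from
\eqref{eq:Sq}. A prime will denote $d/dt$ along $(\gamma,\dot\gamma)$, that is, the action of $S$.

The following identity is a contraction of \cite[Lemma 2.4.1]{CS} and appears as
\cite[Lemma 2.1]{HS}. It has a short proof in an adapted chart.

\begin{lemma}\label{lem:id}
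In an adapted chart, $Vr=\bC_y(v,v,\bR_yv)-C''$ along $(\gamma,\dot\gamma)$.
\end{lemma}

\begin{proof}
We differentiate with the help of \eqref{eq:comm} and then restrict to $(\gamma,\dot\gamma)$,
where every term with a factor $G_{y^j}$ or $VG$ vanishes, as does $SVG=(VG)'$. Formula
\eqref{eq:R} and its $V$-derivative give
\[
 \bR_yv=2XG,\qquad V(\bR_yv)=XVG-(V^2G)'.
\]
The $V$-derivative and the $X$-derivative of \eqref{eq:Sq} give
\[
 2C'+Xq=2g_y(V^2G,v),\qquad (Xq)'-2\bC_y(v,v,\bR_yv)=2g_y(XVG,v).
\]
Since $g_{ij}'=0$, eliminating $Xq$ leaves $g_y(V(\bR_yv),v)=-C''-\bC_y(v,v,\bR_yv)$. Insert this
in $Vr=2\bC_y(v,v,\bR_yv)+g_y(V(\bR_yv),v)$.
\end{proof}

\section{The key lemma}\label{sec:lem}

As in \cite{HS}, a nonzero vector $y$ is called \emph{polar} if $K(y,P)$ is the same for all
sections $P$ containing $y$.

\begin{lemma}\label{lem:key}
If $F$ has sectional flag curvature and $y_0\ne0$ is not polar, then $\bC_{y_0}=0$.
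\end{lemma}

\begin{proof}
There are at least two sections through $y_0$, so $n\ge3$. By homogeneity we may assume
$F(y_0)=1$. Take a chart adapted to the geodesic with $\dot\gamma(0)=y_0$, and let
$v=(0,v^2,\dots,v^n)$. Along $(\gamma,\dot\gamma)$ we regard $C$, $r$ and $h$ as elements of
$\mathbb{R}[v^2,\dots,v^n]$ depending smoothly on $t$. By \eqref{eq:chart},
\[
 h=(v^2)^2+\dots+(v^n)^2
\]
for all $t$. This polynomial is irreducible, hence prime, because a linear factor in $n-1\ge2$
variables would have a nontrivial real zero. As $y_0$ is not polar, $r$ is not a multiple of $h$
at $t=0$. By continuity the same is true for every $t$ in an open interval $J$ containing $0$.

The section $\operatorname{span}\{y+sv,v\}$ does not depend on $s$, so $V(r/h)=0$, that is,
$h\,Vr=r\,Vh$. Let $R^a{}_b$ be the components of $\bR_y$, and consider the derivation
$D=\sum_{a,b\ge2}R^a{}_b\,v^b\pp{}{v^a}$. We have $Dh=2r$, and $DC=3\bC_y(v,v,\bR_yv)$ because
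$\bC_y(v,v,e_1)=0$. Hence Lemma \ref{lem:id} and \eqref{eq:Vh} turn $h\,Vr=r\,Vh$ into
\begin{equation}\label{eq:basic}
 h\,(DC-3C'')=6rC.
\end{equation}

Suppose that $C$ is not identically zero on $J$. Let $m\ge0$ be the largest integer such that
$h^m$ divides $C$ for every $t\in J$. Since $C$ is cubic, $m\le1$. Write $C=h^mp$. The form $p$ is
smooth in $t$, since multiplication by $h^m$ is a fixed injective linear map. Substituting in
\eqref{eq:basic} and cancelling $h^m$, we obtain
\begin{equation}\label{eq:descent}
 h\,(Dp-3p'')=(6-2m)\,rp.
\end{equation}
Here $6-2m\ne0$, and the prime $h$ does not divide $r$. So $h$ divides $p$ for every $t\in J$,
contrary to the choice of $m$.

Thus $C=0$ at $t=0$. Polarization and $\bC_{y_0}(y_0,\cdot,\cdot)=0$ now give $\bC_{y_0}=0$.
\end{proof}

Equation \eqref{eq:basic} is a form of \cite[Lemma 3.1]{HS}, where an equivalent equation is
credited to Chen and Zhao. For $m=0$ and $m=1$, equation \eqref{eq:descent} corresponds to the
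computations in \cite[Lemma 3.2]{HS} and \cite[Theorem 4.1]{HS}, the latter made there for
Randers metrics. The saving comes from the fact that it requires divisibility only along one
geodesic arc, so the norm never has to be identified.

\section{Proof of the main theorem}\label{sec:prf}

It remains to exchange the two vectors that span a section. This step follows
\cite[Lemma 3.3]{HS}, with an open set in place of a set of positive measure.

\begin{proof}[Proof of theorem \ref{thm:main}]
Since $F|_x$ is not Euclidean, the open set $U=\{y\in T_xM\setminus\{0\}:\bC_y\ne0\}$ is nonempty.
By Lemma \ref{lem:key}, every vector in $U$ is polar. Any two of these vectors lie in a common
section, so all sections meeting $U$ have the same curvature $c$.

Now let $y$ be any nonzero vector in $T_xM$. For $v\in U\setminus\mathbb{R}y$, the section
$\operatorname{span}\{y,v\}$ meets $U$, so $K(y,v)=c$. Thus at $y$ the quadratic form $r-ch$ in
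$v\in T_xM$ vanishes on a nonempty open set, and therefore vanishes identically. Every flag at
$x$ has curvature $c$.
\end{proof}

We close with another way to read Lemma \ref{lem:key}. For the rational function $u=C/h^3$,
equation \eqref{eq:basic} is simply $3u''=Du$. Differentiation in $t$ cannot raise the order of a
pole along the complex quadric $h=0$, whereas $D$ does raise it when $h\nmid r$. So $u$ is a
polynomial in $v$, and being homogeneous of degree $-3$, it is zero.

\end{document}
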